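\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\PP{\mathbb P}
\def\CC{\mathbb C}
\def\M{\mathcal M}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\\}

\begin{document}
\title{Surfaces with $K^2=7$ and $p_g=q=1$:\\ three components of the moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the minimal complex surfaces of general type with $K^2=7,$ $p_g=q=1$ and non-birational bicanonical map: they form exactly two connected components of the moduli space. We construct a third connected component, consisting of double covers of Enriques surfaces with $8$ nodes. The three components are irreducible and unirational of dimension $3.$

\noindent 2020 MSC: 14J29, 14J10.
\end{abstract}

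\section{Introduction}

Minimal surfaces of general type with $\chi=1$ and $K^2=7$ are known mainly through examples. Rito \cite{Ri1} obtained such surfaces with $p_g=q=2,1,0$ as double covers of an abelian, a Kummer and an Enriques surface, branched on a curve with a $(3,3)$-point. Later Penegini and Pignatelli \cite{PP} proved that the examples with $p_g=2$ fill an open subset of the moduli space, and Chen and Shin \cite{CS} found a $2$-dimensional family in the case $p_g=0.$ For $K^2=7$ and $p_g=q=1$ the situation is as follows.
\begin{itemize}
\item Zhang \cite[Theorem 1.1]{Zh} proved that a non-birational bicanonical map has degree $2,$ with image either rational or birational to a Kummer surface. An example of the first kind was found by computer in \cite{Ri3}, and \cite[\S 4]{Ri1} gives a $3$-parameter family of the second kind. These papers leave open how many families there are, and how they lie in the moduli space. For $K^2=8$ this problem was solved by Polizzi \cite{Po}.
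\item The list in \cite[\S 3.1]{Ri2} allows an involution with $9$ isolated fixed points and quotient birational to an Enriques surface. This is the Enriques case of \cite[Proposition 1]{Ri1}, with $q=1.$ As far as we know, no example has been given.
\end{itemize}

We settle both questions.

\begin{theorem}\label{main}
The moduli space $\M$ of minimal surfaces of general type with $K^2=7$ and $p_g=q=1$ has three distinct connected components $\M_{\rm rat},$ $\M_{K3},$ $\M_{\rm Enr}$ such that, for $S\in\M$:
\begin{itemize}
\item[a)] the bicanonical map has degree $2$ onto a rational surface if and only if $S\in\M_{\rm rat};$
\item[b)] it has degree $2$ onto a surface birational to a $K3$ surface if and only if $S\in\M_{K3};$
\item[c)] $S$ has an involution with $9$ isolated fixed points and quotient birational to an Enriques surface if and only if $S\in\M_{\rm Enr}.$
\end{itemize}
Each of them is irreducible and unirational of dimension $3,$ and its surfaces have Albanese fibres of genus $5.$ The bicanonical map of $S\in\M$ is birational if and only if $S\notin\M_{\rm rat}\cup\M_{K3}.$
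\end{theorem}

Thus $\M_{K3}\cup\M_{\rm Enr}$ is the set of all surfaces with $q=1$ that \cite[Proposition 1]{Ri1} can produce. Enriques quotients with $7$ isolated fixed points, also allowed by the list in \cite{Ri2}, are not treated here.

Sections \ref{sK} and \ref{sR} contain the constructions, which need no computer. In Section \ref{sC} we prove that there are no other surfaces. As in \cite{Ri2,Ri3}, we use that the branch curve lies in four members of the pencil induced by the Albanese map. The main new point is that the elliptic curve over the $(3,3)$-point is mapped onto the Albanese curve by multiplication by $2.$ Deformations are studied in Section \ref{sM}. All the examples come from the following variant of \cite[Proposition 1]{Ri1}.

\begin{proposition}\label{inv}
Let $A$ be an abelian surface and $H$ a finite group acting freely outside a finite set, such that $X=A/H$ has at most nodes. Consider a double cover of $X$ branched on all the nodes and on a reduced curve $B$ disjoint from them. Assume that $B^2=16$ and that $B$ has one $(3,3)$-point $p$ and otherwise at most nodes. Then its smooth minimal model $S$ is of general type, with $\chi=1$ and $K^2=7.$
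\end{proposition}
\begin{proof}
Blow up $p$ and the infinitely near triple point, and contract the resulting $(-2)$-curve. The induced double cover $S_0$ has at most nodes. Let $N\subset S_0$ be the ramification curve and $J$ the elliptic curve over $p.$ The pullback of $B$ is $2(N+3J),$ and
\begin{equation}\label{NJ}
J^2=N^2=-1,\qquad NJ=3,\qquad K_{S_0}\sim N+2J.
\end{equation}
So $K_{S_0}^2=7.$ A $(-1)$-curve on the minimal resolution of $S_0$ would give a rational component of $B,$ which would lift to $A.$ Hence this resolution is $S.$ Base change to $A$ gives an \'etale cover $\widetilde S\to S$ with group $H.$ The double cover formulas \cite[V.22]{BHPV} give $\chi(\mathcal O_{\widetilde S})=2|H|-|H|,$ so $\chi(\mathcal O_S)=1.$
\end{proof}

\noindent{\bf Notation}

The ground field is $\CC,$ and $\CC(X)$ is the function field of $X.$ We write $\equiv$ for linear and $\sim$ for numerical equivalence. On surfaces with nodes we use the rational intersection product of Weil divisors. Here a $(3,3)$-point consists of three smooth branches which are pairwise simply tangent.

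\section{Involutions}

Let $S$ be minimal of general type with $\chi=1$ and $K^2=7.$ Let $\sigma$ be an involution of $S$ with fixed curve $R$ and $k$ isolated fixed points, and let $W$ be a resolution of $S/\sigma.$ Denote by $h^-$ the dimension of the anti-invariant part of $H^0(2K_S).$ By \cite[\S 2]{Ri2},
\begin{equation}\label{k}
k=K_SR+8\chi(\mathcal O_W)-4,\qquad 2h^-=9-K_SR-2\chi(\mathcal O_W),
\end{equation}
and the bicanonical map factors through $S/\sigma$ if and only if $h^-=0.$ So, by Zhang's theorem, the conditions on $S$ in a), b), c) say that $S$ has an involution of, respectively,
\begin{itemize}
\item {\em rational type}: $W$ is rational, $K_SR=7,$ $k=11;$
\item {\em $K3$ type}: $W$ is birational to a $K3$ surface, $K_SR=5,$ $k=17;$
\item {\em Enriques type}: $W$ is birational to an Enriques surface, $K_SR=5,$ $k=9.$
\end{itemize}
We define $\M_{\rm rat},\M_{K3},\M_{\rm Enr}\subset\M$ as the corresponding loci.

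\begin{lemma}\label{q}
Suppose that $q(W)=0.$ Let $S_0$ be obtained from $S$ by contracting a $\sigma$-invariant set of $(-2)$-curves, let $R\subset S_0$ be a curve fixed pointwise by $\sigma,$ and let $Z\subset S_0$ be an elliptic curve. If $(R+3Z)^2>0,$ then $q(S)\leq 1.$
\end{lemma}
\begin{proof}
Since $\sigma$ acts as $-1$ on the $1$-forms, the Albanese map contracts $R.$ If $q\geq2,$ divide the Albanese variety by the subgroup generated by differences of points of $Z.$ We get a non-constant morphism contracting $R+3Z,$ against the index theorem.
\end{proof}

We also use the following standard fact. Let $V=\mathbb Z_2^2$ act on $\PP^1$ with a free orbit, and let $Z\to\PP^1$ be the double cover branched on that orbit. Then the action lifts to the action of $Z[2]$ on $Z$ by translations. We identify $V$ with $Z[2]$ in this way.

\section{Examples of $K3$ and Enriques type}\label{sK}

\step{1}
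Let $V=\mathbb Z_2^2$ act on $\PP^1$ by $u\mapsto\pm u^{\pm1},$ and diagonally on $Q=\PP^1\times\PP^1,$ with coordinates $(u,v).$ Choose $u_0,v_0,w_0\in\PP^1$ with trivial stabilizers, and write $u_g,v_g,w_g$ for their images under $g\in V.$ We require:
\begin{itemize}
\item[(i)] the four points $P_g=(u_g,v_g)$ do not lie on a curve of bidegree $(1,1);$
\item[(ii)] for each $g,$ the $(1,1)$-curve $b_g$ through the three points other than $P_g$ contains none of the $16$ points $(u_{g'},w_{g''}).$
\end{itemize}
Since $V$ is its own centralizer in $PGL_2,$ condition (i) says that $v_0\notin Vu_0.$ Then (ii) excludes finitely many $w_0.$ So the parameters form a non-empty open subset of $(\PP^1)^3.$

The $b_g$ are graphs of projectivities, and any two of them meet transversally at two of the points $P_g.$ The curves through the four points, of degree $2$ in $u$ and $1$ in $v,$ form a pencil with no other base point. It gives a $V$-equivariant map $t:Q\dashrightarrow\PP^1,$ and the members $b_g+\{u=u_g\}$ lie over a free orbit $\{t_g\}.$ Let $Z\to\PP^1$ be the double cover branched on this orbit.

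\step{2}
Let $E_1,E_2$ be the double covers of $\PP^1$ branched on $\{u_g\},$ $\{w_g\}.$ Put $A=E_1\times E_2$ and $X'=A/\pm1.$ The double cover $\psi:X'\to Q$ is branched on the eight lines $u=u_g,$ $v=w_g.$ Choose a character $\eta:V\to\{\pm1\},$ and let $g\in V$ act on $A$ by
$$(x,y)\longmapsto(\eta(g)x+g,\ y+g).$$
Put $H=V\times\{\pm1\}$ and $X=A/H=X'/V.$ The non-trivial elements of $H$ with fixed points are the maps $(-x+g,-y+g)$ with $\eta(g)=1.$ Hence $X$ is a Kummer surface if $\eta=1,$ and an Enriques surface with $8$ nodes otherwise. The three non-trivial characters are permuted by the normalizer of $V$ in $PGL_2,$ so they lead to the same surfaces.

\step{3}
Let $S$ be the smooth minimal model of $(X'\times_{\PP^1}Z)/V.$ It is birationally a double cover of $X;$ let $\sigma$ be the involution.

The corresponding cover of $X'$ is given by $\sqrt{\prod(t-t_g)}.$ It is branched on $\psi^*\sum b_g.$ It is also branched on the $16$ nodes, where it is locally given by $\sqrt{u-u_g}.$ The remaining nodes of $X$ come from points of $X'$ fixed by some $g\neq0.$ Such a point is not a base point, so it lies on none of the four special members. The two points above it are exchanged by $g,$ which acts freely on $Z.$ Therefore the cover of $X$ is branched on all the nodes and on the image $B$ of $\psi^*\sum b_g,$ which avoids them.

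We have $B^2=2\cdot32/4=16.$ Each $\psi^*b_g$ is smooth and irreducible. Three of the curves $b_{g'}$ pass through $P_g,$ with distinct directions transverse to the branch line $u=u_g.$ So $B$ is irreducible and its only singularity is a $(3,3)$-point. By Proposition \ref{inv}, $\chi(\mathcal O_S)=1$ and $K_S^2=7.$ Since $S$ dominates $Z/V,$ Lemma \ref{q} applied to $N$ and $J$ gives $q(S)=1.$ By (\ref{NJ}) we have $K_SR=5.$ Thus $\sigma$ is of $K3$ type if $\eta=1,$ and of Enriques type otherwise.

\step{4}
We will need that the \'etale $H$-cover $\widetilde S$ of $S$ has $q(\widetilde S)=3.$ This surface is the double cover of $A$ determined by the pullback $\mathcal L$ of $\mathcal O_Q(2,2).$ So $p_g(\widetilde S)=1+h^0(\mathcal L\otimes\mathcal I),$ where $\mathcal I$ is the ideal of the eight points over the $P_g.$ Let $\xi_i$ be an equation of the ramification divisor of $E_i\to\PP^1.$ Under the Galois group of $A\to Q,$
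$$H^0(\mathcal L)=H^0(\mathcal O_Q(2,2))\oplus\xi_1H^0(\mathcal O_Q(0,2))\oplus\xi_2H^0(\mathcal O_Q(2,0))\oplus\CC\,\xi_1\xi_2.$$
At the eight points $\xi_1$ vanishes and $\xi_2$ does not. Hence $h^0(\mathcal L\otimes\mathcal I)=5+3+0+1.$ So $p_g(\widetilde S)=10,$ and $\chi(\mathcal O_{\widetilde S})=8$ gives $q(\widetilde S)=3.$

\section{Examples of rational type}\label{sR}

\step{1}
Take distinct $w_1,\ldots,w_4\in\CC$ and $\lambda\neq0,1.$ Consider the elliptic curve and the conic
$$C:\ r^2=(w-w_1)(w-w_2),\quad s^2=(w-w_3)(w-w_4),$$
$$\Lambda:\ y_0^2=\lambda y_1^2+(1-\lambda)y_2^2.$$
Let $V=\langle g_1,g_2\rangle$ act on both, $g_1$ changing the signs of $r,y_1$ and $g_2$ those of $s,y_2.$ Let $x_0\in C$ be the point over $w=\infty$ with $r/w=s/w=1,$ let $t_0=(1:1:1)\in\Lambda,$ and write $x_g,t_g$ for their images under $g.$ Put $2a=\lambda(w_1+w_2)+(1-\lambda)(w_3+w_4).$ Then
$$\kappa:=\lambda r^2+(1-\lambda)s^2-(w-a)^2$$
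is a constant. We impose the non-empty open conditions
$$\kappa\neq0,\qquad\nu:=\lambda(w_1-w_2)^2+(1-\lambda)(w_3-w_4)^2\neq0.$$
Let $\Delta\subset C\times\Lambda$ be the curve defined by
$$\delta:=\lambda ry_1+(1-\lambda)sy_2-(w-a)y_0,$$
where the coefficients are seen as sections of $\mathcal O_C(\sum x_g).$

The discriminant of $\Delta\to C$ is $\kappa,$ that is $\kappa z^2$ in the local coordinate $z=1/w.$ So $\Delta$ is \'etale of degree $2$ over $C\setminus\{x_g\},$ and it has a node at $(x_g,t_g)$ with branches transverse to $x_g\times\Lambda.$ On $C\times t_0$ we have $z\delta=-\nu z^2/8+\cdots.$ Thus $\nu\neq0$ says exactly that these branches are also transverse to $C\times t_g.$

\step{2}
The pencil of quadratic polynomials spanned by $r^2,s^2$ contains exactly two squares up to scalars, and they are different from $r^2,s^2.$ So the identity
\begin{equation}\label{eight}
\lambda\beta_1^2r^2+(1-\lambda)\beta_2^2s^2=(e_1w+e_0)^2
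\end{equation}
has exactly eight solutions $(\beta_1:\beta_2:e_1:e_0),$ all with $\beta_1\beta_2\neq0.$ Each gives an equivariant map $\varphi=(e_1w+e_0:\beta_1r:\beta_2s)$ of degree $2$ from $C$ to $\Lambda.$ The divisor of
$$\ell:=\lambda\beta_1ry_1+(1-\lambda)\beta_2sy_2-(e_1w+e_0)y_0$$
is twice the graph of $\varphi.$ Choose one solution and set
$$\Theta:=(w-w_1)\,\delta/\ell\ \in\ \mathbb K:=\CC(C\times\Lambda)^V.$$
The odd part of the divisor of $\Theta$ is $\Delta+\sum x_g\times\Lambda.$

\medskip\noindent{\em Claim. Every function in $\mathbb K$ whose divisor has this odd part is, up to a square in $\mathbb K,$ one of the eight functions $\Theta.$}

\medskip
The map $C\times\Lambda\to(C\times\Lambda)/V$ is \'etale outside a finite set. The quotient is ruled over the $w$-line, has a section given by $\varphi,$ and its multiple fibres lie over $w_1,\ldots,w_4.$ So a function in $\mathbb K$ with even divisor is a square times a product of an even number of the factors $w-w_i.$ There are eight such products. It therefore suffices to show that $\ell/\ell'$ is not a square in $\mathbb K$ for two different solutions.

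If it were, the level curves of its square root would give infinitely many equivariant maps $C\to\Lambda$ of degree $2.$ But an equivariant map sends the eight zeros of $rs$ into the finite set of fixed points of $g_1,g_2,$ and two different maps of degree $2$ agree in at most four points. This proves the Claim.

\step{3}
Let $Z\to\Lambda$ be the double cover branched on $\{t_g\},$ and let $Y$ be the bielliptic surface $(C\times Z)/V.$ We define $S$ as the smooth minimal model of $\CC(Y)(\sqrt\Theta).$

On $C\times Z$ the branch curve is the pullback of $\Delta$ plus $\sum x_g\times Z.$ It has degrees $8$ and $4$ on the two factors, so its image in $Y$ has square $64/4=16.$ By Step 1 it has a $(3,3)$-point over each $(x_g,t_g).$ Its other singularities lie over points where $\Delta$ is tangent to some $C\times t_g.$ They are nodes, because $\Delta\cdot(C\times t_g)=4$ and $(x_g,t_g)$ contributes $2.$ Proposition \ref{inv} gives $\chi(\mathcal O_S)=1$ and $K_S^2=7.$

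The field $\mathbb K(\sqrt\Theta)$ is that of a conic bundle over the $w$-line, so it is rational. Let $\sigma$ be the corresponding involution of $S.$ On the model $S_0$ of Proposition \ref{inv}, the fibre $w=\infty$ is $2(Z+J),$ where we identify $Z$ with the strict transform of that fibre of $Y.$ We have $Z^2=-1$ and $ZJ=1.$ The fibre of $S_0\to Z/V$ through $J$ is $F=R+J,$ where $R$ is a strict transform. The only curve of $Y$ fixed by $\sigma$ is the image of $F,$ and it is not in the branch locus. So $\sigma$ fixes $R$ pointwise, and it does not fix $J,$ which meets $R.$ From $K_{S_0}F=8$ and $FZ=4$ we get
$$K_{S_0}R=7,\qquad R^2=-1,\qquad RZ=3.$$
By Lemma \ref{q}, $q(S)=1,$ and $\sigma$ is of rational type.

\section{There are no other examples}\label{sC}

Let $S\in\M$ have an involution $\sigma$ of one of the three types. We show that $(S,\sigma)$ is one of the examples above. Let $\alpha:S\to E$ be the Albanese map and $F$ a fibre. Since $q(W)=0,$ the involution acts on $E$ as $-1,$ so $R$ is contained in fibres of $\alpha.$

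\step{1}
We first construct a good model of the quotient (for the rational and $K3$ types compare \cite{Zh}). Let $\Sigma=S/\sigma,$ with branch curve $B,$ and let $D=2K_\Sigma+B.$ We keep these names for the images of $B$ and $D$ under contractions. The pullback of $D$ is $2K_S,$ so $D$ is nef, $D^2=14$ and $K_\Sigma D=7-K_SR.$ Also $\rho(\Sigma)\leq h^{1,1}(S)=5.$

An irreducible curve $\Gamma$ with $\Gamma^2<0$ and $K\Gamma<0$ comes from a $(-1)$-curve of the minimal resolution, and contains $\epsilon-1$ nodes, with $\epsilon=1$ or $2.$ We have $\Gamma^2=-1/\epsilon,$ and $\Gamma$ contracts to a smooth point. Put $c=D\Gamma=B\Gamma-2\geq0.$ The branch divisor on the resolution is even, so $c$ is odd if and only if $\epsilon=2.$ After the contraction $D$ is still nef and $B$ still avoids the nodes. The number $D^2$ increases by $\epsilon c^2$ and $KD$ decreases by $\epsilon c.$

{\em $K3$ and Enriques types.} Contract until we reach a surface $X$ with $K_X\sim0.$ Then $\sum\epsilon c=2.$ Since $X$ has at most $16,$ respectively $8,$ nodes, one contraction has $(\epsilon,c)=(2,1)$ and the others have $c=0.$ Thus $B^2=16$ on $X,$ and $X$ has $16,$ respectively $8,$ nodes. By \cite{Ni} and \cite{MP}, $X$ is the quotient of an abelian surface by a group $\mathbb Z_2^n$ acting freely outside a finite set.

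{\em Rational type.} At most four contractions are possible, so at least $7$ nodes survive. A rational surface with $\rho=1$ and only nodes has at most one node \cite{DMP}. So the minimal model program gives a fibration $f:\Sigma\to\PP^1$ with general fibre $\Phi\cong\PP^1.$ Write $D\Phi=2d,$ with $d$ a positive integer. Since $(D+dK)\Phi=0$ and $D$ is nef, every reducible fibre contains a curve $\Gamma$ as above with $c\leq d.$ After at most three such contractions we reach a surface $X$ with irreducible fibres. Its singular fibres are $n$ double fibres with two nodes each, and $11-2n$ contractions had $\epsilon=2.$ So $n=4$ or $5.$

Define the class $h$ by $K_X\sim-2h+(n/2-2)\Phi.$ Then $h\Phi=1,$ and $h^2=0$ because $K_X^2=8-2n.$ On $X$ we have $D^2=14+\sum\epsilon c^2$ and $K_XD=-\sum\epsilon c.$ Writing $D\sim2dh+e\Phi$ and eliminating $e,$ we get
$$14=2d^2(n-4)+\sum\epsilon c(2d-c).$$
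If $n=4,$ the right side is $6$ for $d=1$ and at least $18$ for $d\geq2.$ If $n=5,$ it is $4$ for $d=1$ and at least $18$ for $d\geq3.$ Hence $n=5,$ $d=2,$ and again one contraction has $(\epsilon,c)=(2,1)$ and the others have $c=0.$ It follows that
$$K_X\sim-2h+\Phi/2,\qquad B\sim8h+\Phi,\qquad B^2=16.$$

In all three cases let $\Gamma$ be the curve with $c=1$ and $p\in X$ its image. A curve with $c=0$ contracted after $\Gamma$ does not pass through the image of $\Gamma,$ since otherwise $D$ would be negative on its strict transform. So we may contract $\Gamma$ last, by a morphism $\Sigma_0\to X.$ The double cover $S_0$ of $\Sigma_0$ is obtained from $S$ by contracting $(-2)$-curves, so $\alpha$ is defined on $S_0.$

From now on $R\subset S_0$ is the ramification curve, $Z\subset S_0$ is the preimage of $\Gamma,$ and $\mu:S_0\to X$ is the natural map. Put $L=R+3Z.$ Then
$$\mu^*B=2L,\quad L^2=8,\quad Z^2=R^2=-1,\quad RZ=3,\quad K_{S_0}\sim\mu^*K_X+L-Z.$$
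The double cover $Z\to\Gamma\cong\PP^1$ is branched on $B\cap\Gamma$ and at the node. Let $o\in Z$ be the point over the node. So $Z$ is irreducible of arithmetic genus $1.$ The index theorem gives $0<FL=3FZ.$ Hence $Z$ is a smooth elliptic curve. Taking $o$ and $\alpha(o)$ as origins, $\sigma$ acts on $Z$ as $-1,$ we have $R\cap Z=Z[2]\setminus\{o\},$ and $\alpha|_Z$ is an isogeny. Let $V$ be its kernel and $m=|V|=FZ.$

\step{2}
We claim that $V\subset Z[2].$

First, $B$ is nef. This is clear on a finite quotient of an abelian surface. For the rational type, let $B_1\sim xh+y\Phi$ be a component with $x>0.$ It avoids the nodes, so $x$ is even and each of its branches meets the five double fibres with even multiplicity. The Hurwitz formula gives $(K_X+B_1)B_1\geq-2x+5x/2,$ that is $y(x-1)\geq0.$ So $B_1^2\geq0.$

Let $S'=S_0\times_EZ,$ with projection $\alpha':S'\to Z.$ This is a connected \'etale $V$-cover of $S_0.$ The pullback of $L$ is nef and big, hence connected. It consists of the disjoint curves
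$$Z_g=\{(z,z+g):z\in Z\},\qquad g\in V,$$
and of the preimage of $R.$ The map $\alpha'$ is constant on each connected component of the latter. If such a component meets $Z_g$ and $Z_{g'},$ then $g-g'\in Z[2].$ The claim follows, and $m=1,2$ or $4.$

As $L$ is connected, $R$ is contained in the $4/m$ fibres of $\alpha$ over $\alpha(Z[2]).$ Write their sum as $R+G.$ Then
$$o\in G,\qquad GZ=GR=1,\qquad G^2=-1.$$
These fibres have anti-invariant local equations, so $G$ has even multiplicity along each component of $R.$ Since $(G+Z)Z=0,$ we get $G+Z=\mu^*\overline G$ for an effective Weil divisor $\overline G$ on $X,$ with
$$\overline G^2=0,\qquad B\overline G=4.$$

\step{3}
Let $\sigma'=(\sigma,-1).$ The group $V\times\langle\sigma'\rangle$ acts on $S'$ with quotient $\Sigma_0.$ On the preimage of $R$ the map $\alpha'$ takes values in $Z[2],$ so $\sigma'$ is the only non-trivial element fixing a curve. Let $X'$ be the normalization of $X$ in $\CC(S'/\sigma').$ Then $X'\to X$ is a $V$-cover, \'etale outside the nodes. A node of $X'$ comes from a fixed point of $\sigma',$ which lies over $Z[2].$ Since $B$ avoids the nodes,
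\begin{equation}\label{nodes}
\text{every node of $X'$ lies over $\overline G.$}
\end{equation}

The map $\alpha'$ induces an equivariant map $t:X'\dashrightarrow Z/\pm1=\PP^1.$ Its base points are the images $p_g$ of the curves $Z_g.$ For $j\in Z[2],$ let $t_j$ be the image of $j$ and $T_j$ the member of the pencil over $t_j.$ The group $V$ permutes the $t_j$ freely. The sum of the four $T_j$ is the pullback of $B+2\overline G.$ We write accordingly
$$T_j=B_j+2G_j.$$
A member $T$ is numerically one fourth of that pullback, so $T^2=2m.$ For $g,g'\in V,$ the curve $Z_{g'}$ meets the fibre of $\alpha'$ over $g$ at $(g-g',g).$ Hence
\begin{equation}\label{inc}
p_{g'}\in B_g\iff g'\neq g.
\end{equation}

\step{4}
We show that $2\overline G$ is a fibre of a fibration $f:X\to\PP^1,$ and that $m\neq1.$

{\em Rational type.} By Step 2, $\overline G\sim\Phi/2$ or $\overline G\sim4h.$ Suppose the latter. Then $K_{S_0}G=K_{S_0}R=7,$ so $K_SF=7m/2.$ This number is even, hence $m=4.$ Since $\Phi$ is simply connected, $X'$ is the normalized base change of $X$ by a $V$-cover $C\to\PP^1,$ branched only under the double fibres. In particular $\rho(X')=2.$ The four $G_j$ are permuted by $V,$ so each is numerically the pullback of $h.$ They are therefore disjoint, and each contains a section of $X'\to C.$ A section meets a double fibre at one of its two nodes. So there are no double fibres, $X'=C\times\PP^1,$ and $C\to\PP^1$ has five branch points. Thus $C$ has genus $2.$ But $t$ has degree $(16h+\Phi)h=1$ on a general curve $C\times\{{\rm pt}\},$ a contradiction. So $2\overline G$ is a double fibre.

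{\em $K3$ and Enriques types.} The pullback of $\overline G$ to the abelian surface has square $0,$ so it is a sum of translates of an elliptic curve. We get an elliptic fibration $f:X\to\PP^1$ contracting $\overline G;$ let $\Phi$ be a general fibre. All the fibres are irreducible, and there are exactly four multiple fibres, all double. The component of $G$ through $o$ gives a component $\overline G'$ of $\overline G$ with $B\overline G'\geq3.$ Then $B$ has degree at least $3/2$ on every curve in a fibre, and $B\overline G=4$ forces $\overline G=\overline G'.$

So in all cases $\overline G$ is the support of a fibre. The curve $G$ is the double cover of its strict transform and is ramified at $o.$ Hence $G$ is irreducible and lies in the fibre $F_0$ through $o.$ If $m=1,$ then $F_0$ contains no component of $R,$ so $F_0=G,$ against $G^2=-1.$ Thus $m=2$ or $4.$

The preimage of $\overline G$ consists of the $m$ disjoint curves $G_g\ni p_g,$ $g\in V.$ Let $X'\stackrel{u}{\to}C\to\PP^1$ be the Stein factorization of $X'\to\PP^1.$ Then $C\to\PP^1$ is a $V$-cover, unramified over $f(\overline G).$ A general fibre $\Phi'$ of $u$ is mapped isomorphically onto $\Phi,$ and $T\Phi'=B\Phi/4.$ If $\overline G$ were a non-multiple fibre, $t$ would have degree $1$ on the elliptic curve $\Phi'.$ So in all cases $2\overline G$ is a fibre of $f,$ the $2G_g$ are fibres of $u,$ and $T\Phi'=2.$

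\step{5}
We finish the $K3$ and Enriques types. The cover $C\to\PP^1$ is branched only under the other three double fibres: under two of them if $m=2,$ and under all three if $m=4.$ So $C\cong\PP^1$ and $u$ has exactly four double fibres. Moreover $K_{X'}\sim0,$ and $X'$ has no negative curves, being a finite image of an abelian surface.

The divisors $B_g=T_g-2G_g,$ $g\in V,$ are linearly equivalent, with $B_g\Phi'=2$ and $B_g^2=2m-4.$ They meet only at base points of $t.$ By (\ref{inc}) they span a base point free system of dimension $m-1.$

If $m=2,$ this system and $u$ give a finite double cover $\psi=(u,v):X'\to Q=\PP^1\times\PP^1.$ If $m=4,$ the system gives a finite map $\psi:X'\to\PP^3$ which sends $\Phi'$ two-to-one onto a line. So $\psi$ is a double cover of a quadric. Two general fibres go to disjoint lines, hence the quadric is smooth, and again $\psi=(u,v):X'\to Q.$

In both cases the branch curve has bidegree $(4,4)$ and contains the four lines under the double fibres of $u.$ So the rest of it consists of four lines $v={\rm const},$ and each of the four double fibres contains nodes. By (\ref{nodes}), $m=4.$

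Now $V$ acts on $Q,$ preserving the two rulings. By (\ref{inc}) the orbit $P_g=\psi(p_g)=(u_g,v_g)$ satisfies condition (i) of Section \ref{sK}, and $B_g=\psi^*b_g.$ The $u_g$ are distinct. So are the $v_g,$ for otherwise two of the $b_g$ would have a line in common. Thus $V$ acts faithfully on both factors, and in suitable coordinates it acts as in Section \ref{sK}.

The four branch lines $v={\rm const}$ are permuted freely. Indeed, suppose that $g\neq0$ preserves one of them. Near a fixed point of $g$ on it, $X'$ has an equation $y^2=v$ with $g^*v=-v,$ so $g$ would have order $4$ on $X'.$ Condition (ii) holds because $B$ avoids the nodes. Two liftings to $X'$ of the action of $V$ differ by a homomorphism from $V$ to the Galois group of $\psi,$ so our action is the one given by some character $\eta.$ Finally $T_g=\psi^*(b_g+\{u=u_g\}),$ and $S'$ is birational to $X'\times_{\PP^1}Z.$ Hence $S$ is one of the surfaces of Section \ref{sK}.

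\step{6}
We finish the rational type. By (\ref{nodes}), $C\to\PP^1$ is branched under all the other four double fibres, so $C$ is elliptic. Put $x_g=u(G_g).$ The map $(u,t):X'\dashrightarrow C\times\PP^1$ has degree $2.$ Let $\Delta$ be the part of its branch curve which dominates $C.$

If $x\in C$ is not one of the $x_g,$ the fibre $u^{-1}(x)$ is a smooth rational curve on which $t$ is a morphism of degree $2.$ So $x\times\PP^1$ is not in the branch curve, and $\Delta_x$ consists of two distinct points. Suppose that $g\neq0$ fixes $x.$ Then $g$ acts on this fibre as an involution which commutes with the covering involution and is different from it. Therefore
\begin{equation}\label{swap}
\text{$g$ exchanges the two points of $\Delta_x.$}
\end{equation}

Near $G_g,$ the surface $X'$ is the quotient of ${\rm disc}\times\PP^1$ by $(\xi,y)\mapsto(-\xi,-y),$ and $z=\xi^2$ is a coordinate on $C.$ We can write
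$$\tau:=t-t_g=z\,q_1/q_2,\qquad q_i=a_i(z)+c_i(z)\,\xi y+d_i(z)\,y^2,$$
where $q_1$ defines $B_g$ and $q_2$ defines another member of the pencil. Both curves avoid the nodes, and only the second contains $p_g.$ So at $z=0$ we have $a_id_i\neq0$ and $a_1d_2\neq a_2d_1.$ The invariant function $\xi y$ satisfies a quadratic equation whose discriminant is, up to a square,
$$z\left(z(\tau c_2-zc_1)^2-4(\tau a_2-za_1)(\tau d_2-zd_1)\right).$$
Thus $x_g\times\PP^1$ is in the branch curve. It meets $\Delta$ only at $(x_g,t_g),$ where $\Delta$ has a node with branches transverse to both axes. So the discriminant of $\Delta\to C$ has degree $2m.$ Hence $\Delta$ is given by a quadratic form in $t$ with coefficients in a line bundle of degree $m$ on $C.$

Suppose that $m=2,$ and choose $t$ so that $V$ acts by $t\mapsto-t.$ By (\ref{swap}) the middle coefficient vanishes at the four fixed points of $V$ on $C,$ so it is zero. Then a double point of $\Delta_x$ can only be $0$ or $\infty.$ This is impossible, since $t_g$ is not fixed by $V.$ So $m=4.$

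The four local monodromies of $C\to\PP^1$ generate $V$ and have sum zero, so they are $g_1,g_1,g_2,g_2.$ Thus $C$ is as in Section \ref{sR}, with $w=\infty$ at $f(\overline G).$ Embed the $t$-line as a conic. Choose coordinates such that $g_i$ changes the sign of $y_i$ and $t_0=(1:1:1).$ The conic is then $\Lambda,$ for some $\lambda.$

Let $A_0y_0+A_1y_1+A_2y_2$ be the equation of $\Delta.$ At $x_0$ it gives the tangent line at $t_0,$ so $A_1,A_2\neq0.$ By (\ref{swap}), $A_1$ vanishes at the four zeros of $r,$ and $A_2$ at those of $s.$ So the line bundle is $\mathcal O_C(\sum x_g),$ and $A_1,A_2$ are constant multiples of $r,s.$ Since $\Delta$ is invariant, so is $A_0,$ which is therefore linear in $w.$ The tangency at $x_0$ shows that the equation is $\delta,$ for some value of $a.$ The discriminant $\kappa$ has no zero with $w\neq\infty,$ so it is a non-zero constant, and $a$ is as in Section \ref{sR}. The transversality of the branches gives $\nu\neq0.$

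By the Claim in Section \ref{sR}, $\CC(X)=\mathbb K(\sqrt\Theta)$ for one of the solutions of (\ref{eight}). The field $\CC(S)$ is generated by $\CC(X)$ and $\CC(Y).$ Hence $S$ is one of the surfaces of Section \ref{sR}.

\medskip
For all three types we have found $m=4.$ So $R$ lies in the single Albanese fibre $F_0=R+G.$ Since $K_{S_0}G=2K_X\overline G+3,$ the pair $(K_{S_0}R,K_{S_0}G)$ is $(7,1)$ or $(5,3).$ Therefore $F$ has genus $5.$

\section{Moduli}\label{sM}

We now complete the proof of Theorem \ref{main}.

\step{1}
The constructions work in families, \'etale locally on the parameter spaces. So they give morphisms from these spaces to $\M.$ By Section \ref{sC} the images are the three loci.

In Section \ref{sK} the parameter space is open in $(\PP^1)^3.$ A surface $S$ has finitely many involutions, and $\sigma$ determines $(X,B).$ There are finitely many possibilities for $X',$ and the components of the preimage of $B$ determine $\psi.$ So the map to $\M$ has finite fibres. Hence $\M_{K3}$ and $\M_{\rm Enr}$ are irreducible and unirational of dimension $3.$

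In Section \ref{sR} the parameters are $\lambda,w_1,w_2,$ the polynomial $s^2,$ and a solution of (\ref{eight}). They form an \'etale cover of degree $8$ of an open subset of $\CC^5.$ The part where $e_1\neq0$ is dense, since $e_1=0$ implies $w_1+w_2=w_3+w_4.$ On this part put $e_1=1.$ Then (\ref{eight}) determines $s^2$ from $\lambda,\beta_1,\beta_2,e_0,w_1,w_2,$ and the only equation is
$$\lambda\beta_1^2+(1-\lambda)\beta_2^2=1.$$
So the parameter space is irreducible and rational of dimension $5.$ Affine changes of $w$ do not change $S.$ Conversely, $S$ determines $Y$ and the $(3,3)$-point up to finitely many choices. These determine $\{w_i\}$ up to an affine change. They also determine $Z,$ hence $\lambda$ up to finitely many choices. So $\M_{\rm rat}$ is irreducible and unirational of dimension $3.$

\step{2}
We show that $\M_{K3}$ and $\M_{\rm Enr}$ are connected components. We use the topological invariance of the Albanese degree, an idea due to Catanese (cf. \cite{PP}). Let $\{S_s\}$ be a smooth family of minimal surfaces over a disc, with one fibre $S$ in one of these loci. It suffices to show that all the fibres are in that locus.

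The \'etale $H$-cover $\widetilde S$ extends to the family. By Step 4 of Section \ref{sK}, $H^1(A,\mathbb Q)$ is the whole anti-invariant part of $H^1(\widetilde S,\mathbb Q)$ for the element $-1\in H.$ So it is a sub-Hodge structure for every $s.$ We obtain a family of $H$-equivariant maps $\widetilde S_s\to A_s$ to abelian surfaces. Their degree is computed by the cup product, so it is $2.$ The covering involutions descend to a family of involutions $\sigma_s$ of the canonical models of the $S_s.$

The quotient $S_s/\sigma_s$ is birational to $A_s/H.$ The topological type of the action of $H$ on $A_s$ is constant, so $A_s/H$ is always a Kummer, respectively an Enriques, surface. The number $h^-$ is constant too. By (\ref{k}), $\sigma_s$ has the same type as $\sigma.$

\step{3}
The bicanonical system has no base points on $\M$ \cite{Re}, so the locus $\M_{\rm rat}\cup\M_{K3}$ where it is not birational is closed. This union is disjoint and $\M_{K3}$ is open. Hence $\M_{\rm rat}$ is closed. We show that it is open.

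For $S\in\M_{\rm rat},$ the function $w$ gives a fibration of genus $3$ with five double fibres, and $\sigma$ is the hyperelliptic involution on the fibres. Let $\widehat C$ be the curve of genus $5$ obtained by adjoining the four functions $\sqrt{w-w_i}.$ The normalized base change $\hat f:\widehat S\to\widehat C$ is an \'etale cover of $S$ of degree $16.$ So $\chi(\mathcal O_{\widehat S})=16$ and $e(\widehat S)=80.$

This fibration is semistable. Indeed, for $w\neq\infty$ the fibres are, up to resolving nodes of the surface, double covers of $Z$ branched on the pullback of two distinct points of $\Lambda.$ The eight fibres over $w=\infty$ are connected \'etale double covers of $Z+J.$ They are trivial over $Z,$ because the cover comes from a cover of $X$ which is \'etale over $p.$ So each of them is a chain of three elliptic curves.

Let $n_0,n_1$ be the numbers of non-separating and separating nodes in the fibres of $\hat f.$ Then
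$$\deg\hat f_*\omega_{\hat f}=16-8=8,\qquad n_0+n_1=80-32=48,\qquad n_1\geq16.$$
By the formula for the class of the hyperelliptic divisor in $\overline{\M}_3$ \cite[Chapter 3]{HM}, its degree on $\widehat C$ is
$$9\deg\hat f_*\omega_{\hat f}-n_0-3n_1\leq72-48-32<0.$$

A small deformation of $S$ induces one of $\widehat S.$ The bundle $R^1\hat f_*\mathcal O$ is dual to a nef bundle \cite{Fu}, so $H^0(R^1\hat f_*\mathcal O\otimes T_{\widehat C})=0.$ Thus $H^1(T_{\widehat C})\to H^1(\hat f^*T_{\widehat C})$ is onto. Since also $H^2(T_{\widehat C})=0,$ Horikawa's costability theorem \cite{Ho} shows that $\hat f$ deforms with $\widehat S.$ The deformed fibrations are semistable and the above degree stays negative. Hence their smooth fibres are hyperelliptic. The hyperelliptic involution commutes with the Galois group of $\widehat S\to S,$ so $\sigma$ extends to the deformation of the canonical model. The quotients are ruled, and their irregularity and the number $h^-$ remain $0.$ So the deformed surfaces are in $\M_{\rm rat}.$

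\step{4}
It remains to show that every $S\in\M_{\rm Enr}$ has birational bicanonical map. By Section \ref{sK} we have $S=S_0,$ the curve $R$ is irreducible, and $2K_S\equiv2R+4Z.$

Suppose that $S$ has a bicanonical involution $\iota.$ It preserves every bicanonical divisor. So it preserves $R,$ the Albanese fibre $R+G,$ and the point where $R$ and $G$ cross transversally. Since $\iota$ acts as $-1$ on $E,$ its eigenvalues on the two branches have product $-1.$ So $\iota$ fixes pointwise exactly one of $R$ and $G.$

If it fixes $R,$ then $\iota=\sigma,$ which has $h^-=1.$ So it fixes $G.$ By Section \ref{sC}, the fixed curve of $\iota$ lies in a single Albanese fibre, apart from $(-2)$-curves. Its canonical degree is then $K_SG=3,$ whereas it should be $5$ or $7.$ This contradiction shows that the three components are distinct, and Theorem \ref{main} is proved.\qed

\end{document}
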